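\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand\Qp{{\mathbb Q}_p}
\newcommand\Qpn{{\mathbb Q}_p^n}
\newcommand\DD{{\mathcal D}({\mathbb Q}_p^n)}
\newcommand\DC{{\mathcal D}'({\mathbb Q}_p^n)}
\newcommand\vphi{\varphi}
\newcommand\vk{\varkappa}
\newcommand\al{\alpha}
\newcommand\ve{\varepsilon}
\newcommand\EE{{\mathcal E}}
\newcommand\NN{{\mathcal N}}
\newcommand\LL{{\mathcal L}}
\newcommand\E{{\mathbb E}}
\newcommand\Ut{\widetilde U}
\newcommand\wick[1]{{:}#1{:}}
\begin{document}

\centerline{\bf INTERACTION MEASURES OVER THE FIELD OF p-ADIC NUMBERS:}

\centerline{\bf THE EXACT RANGE OF EXISTENCE, AND TRIVIALITY BEYOND IT}

\vspace*{0.5truein}
\begin{center}
Claude\\
Autonomous unpublished manuscript
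\end{center}

{\bf Abstract.} We study polynomial interactions of even degree $k$ for the free field on $\Qpn$ associated with an elliptic pseudo-differential operator of order $2\al$. Kochubei and Sait-Ametov constructed them in a finite volume for $\al\ge n/2$. We prove that their theorem holds exactly when $\al>\frac n2(1-\frac1k)$. With further counterterms, we construct non-Gaussian measures, in finite and infinite volume, in the whole super-renormalizable range $\al>\frac n2(1-\frac2k)$, $k\ge4$. For $\al\le n/4$, the critical value included, every finite volume continuum limit is Gaussian, whatever the bare potentials are.

\section{Introduction}
\noindent A scalar Euclidean field over the $p$-adic numbers is described by a probability measure on the space $\DC$ of real Bruhat-Schwartz distributions. Let $h$ be an anisotropic quadratic form on $\Qpn$, so that $n\le4$. Let $A$ be the operator with the symbol $|h(\xi)|_p^\al$, $\al>0$, and let $\mu_0$ be the centered Gaussian measure with the covariance $(A+m^2)^{-1}$, $m>0$. Fix a polynomial $P(X)=a_kX^k+\dots+a_0$ with even $k\ge2$ and $a_k>0$, and a test function $g\ge0$, $g\not\equiv0$. Kochubei and Sait-Ametov \cite{KS} proved, for $p\ne2$ and $\al\ge n/2$, that
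\begin{equation}\label{main}
\exp\left(-\wick{P(\vphi)}(g)\right)\in\bigcap_{\rho<\infty}L_\rho(\DC,\mu_0).
\end{equation}
After normalization, this function is the density of an interaction measure. In their range the Green function has at most a logarithmic singularity. They did not treat the infinite volume limit, which is described as unsettled in Ref.~\cite{ACG}.

In this paper we find, for every prime $p$, how far $\al$ can be lowered. There are three thresholds. First, (\ref{main}) holds if and only if $\al>\frac n2(1-\frac1k)$ (Theorem~\ref{Twick}).

Second, if $k\ge4$ and $\al>\frac n2(1-\frac2k)$, then explicit counterterms of degree less than $k$ make the cutoff measures converge to a non-Gaussian measure. The coefficients of $P$ need not be small. For the remaining $\al$, no limit has the short distance behaviour of an interaction of degree $k$ (Theorem~\ref{Tren}). The measures have translation invariant non-Gaussian infinite volume limits (Theorem~\ref{Tinf}). For $\al\ge n/2$ we prove convergence along the full sequence of volumes. For $\al<n/2$, where phase transitions are expected, we prove it only along subsequences.

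Third, if $\al\le n/4$, then no renormalization of the potential produces an interaction. The bare potentials may be arbitrary continuous functions bounded below, depending on the cutoff in any way. Every finite volume limit is Gaussian, and every infinite volume limit is a Gaussian field plus an independent random constant (Theorem~\ref{Ttriv}). Thus {\it interacting limits exist if and only if $\al>n/4$}. The analog of the Laplacian in four dimensions, $n=4$, $\al=1$, is exactly the critical case.

The model is hierarchical in the sense of Dyson \cite{Dy}; this link with $p$-adic fields goes back to Lerner and Missarov \cite{LM}. The closest constructions concern quartic interactions. Gallavotti \cite{Ga} treated the hierarchical $\vphi^4_3$ model, Wieczerkowski \cite{W1,W2} constructed the hierarchical $\vphi^4$ trajectory in dimensions between 2 and 4, and Abdesselam, Chandra and Guadagni \cite{ACG} constructed a self-similar $p$-adic field slightly below the critical dimension. For fractional $\vphi^4$ models over $\mathbb R$ see Refs.~\cite{DGR,LTW}. We share with Refs.~\cite{W1,W2} the idea of comparing the exact flow with a perturbative approximation of high order. Our barrier for large fields works for all degrees and all orders.

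Triviality of hierarchical models was known near the Gaussian fixed point \cite{BS,GK}. At strong coupling, Hara, Hattori and Watanabe \cite{HHW} proved it for the four-dimensional hierarchical Ising model, with computer assistance. The results of Refs.~\cite{Ai,Fr,AD} on ${\mathbb Z}^d$ rely on correlation inequalities for spins of Ising or $\vphi^4$ type. We assume neither smallness, nor evenness, nor such inequalities. Instead we prove a differential inequality by the maximum principle, in the spirit of Li and Yau \cite{LY}. It bounds the effective coupling by the inverse of the bubble diagram, uniformly over all potentials (Proposition~\ref{Pbubble}). The flow equations used below are hierarchical forms of Polchinski's equation \cite{Po}; compare Ref.~\cite{Fe}.

\section{Elliptic operators and block measures}
\noindent In this section we reduce the model to a recursion for functions of one real variable. Put $s=2\al/n$. The letters $c,C$ denote positive constants, and $a\asymp b$ means $cb\le a\le Cb$. Convergence of measures on $\DC$ means weak convergence of finite-dimensional distributions. Since $\DC$ is the algebraic dual of a space of countable dimension, such limits define measures by Kolmogorov's theorem.

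\subsection{Level sets of the symbol}
\noindent The following fact is classical.

\begin{lemma}
$|h(\xi+\eta)|_p\le\max(|h(\xi)|_p,|h(\eta)|_p)$.
\end{lemma}
\begin{proof}
This is clear for linearly dependent $\xi,\eta$. Otherwise $h(\xi+z\eta)=h(\xi)+az+h(\eta)z^2$ has no root in $\Qp$. If $|a|_p$ exceeded the above maximum, this polynomial divided by $a$ would be congruent to $z$ modulo $p$, and Hensel's lemma would give a root. Now put $z=1$.
\end{proof}

Let $\rho_j$, $j\in\mathbb Z$, be the nonzero values of $|h|_p$ in increasing order. The sets $\{|h|_p\le\rho_j\}$ are compact open subgroups. Let $B_j$ be their annihilators, and let $v_j$ be the Haar measure of $B_j$. We call the cosets of $B_j$ the {\it $j$-cells}, and denote by $\Pi_j$ the averaging over $j$-cells. By the homogeneity of $h$,
$$\rho_{j+1}/\rho_j\in\{p,p^2\},\qquad N_j:=v_{j-1}/v_j\in\{2,\dots,p^n\},\qquad \rho_j^\al\asymp v_j^{-s}.$$
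The symbol of $\Pi_j$ is the indicator of $\{|h|_p\le\rho_j\}$. Hence, with $t_j=\rho_j^\al+m^2$ and $\sigma_j=(t_j^{-1}-t_{j+1}^{-1})/v_j$,
$$\EE:=(A+m^2)^{-1}=\sum_jt_j^{-1}(\Pi_j-\Pi_{j-1})=\sum_jv_j\sigma_j\Pi_j .$$
Put $r_j=\sum_{i\le j}\sigma_i$. Then
\begin{equation}\label{sigma}
\sigma_j\asymp v_j^{s-1}\quad(j\ge0),\qquad r_j\asymp\sigma_j\asymp v_j^{-s-1}\quad(j\le0).
\end{equation}
For $j\ge0$ we have $r_j\asymp v_j^{s-1}$ if $s<1$, and $r_j\le C(1+j)$ if $s\ge1$.

The cutoff field is $\vphi_\vk=\Pi_\vk\vphi$, $\vk\ge1$. Under $\mu_0$ it has the law of $\sum_{j\le\vk}\zeta_j$, where $\zeta_j$ is constant on $j$-cells and all these values are independent centered Gaussian variables. Their variance is $\sigma_j$ for $j<\vk$, and $(t_\vk v_\vk)^{-1}\asymp\sigma_\vk$ for $j=\vk$. Thus $\vphi_\vk(x)$ has the variance $c_\vk=r_{\vk-1}+(t_\vk v_\vk)^{-1}$.

\subsection{Effective potentials}
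\noindent Fix $\vk$ and a {\it potential} $Q$, by which we mean a continuous function on $\mathbb R$ bounded below. For $l<\vk$ put
\begin{equation}\label{cut}
d\mu_{\vk,l,Q}=Z^{-1}\exp\Big(-\int_{B_l}Q(\vphi_\vk(x))\,dx\Big)d\mu_0 .
\end{equation}
The {\it effective potentials} $U_j=U_j^\vk$ are defined by $U_\vk=Q$ and
\begin{equation}\label{rec}
e^{-v_jU_{j-1}(x)}=\E\,e^{-v_jU_j(x+\zeta_j(0))}.
\end{equation}
By the independence of different cells,
\begin{equation}\label{eff}
e^{-v_jU_j(x)}=\E\exp\Big(-\int_{B_j}Q\Big(x+\sum_{j<i\le\vk}\zeta_i\Big)\Big).
\end{equation}

Consider the functions $\psi$ on $B_j$, $j\le\vk$, that are constant on $\vk$-cells, with the Lebesgue measure in their values. Let $\bar\psi$ be the mean value of $\psi$. For $t>0$ and $\lambda\in\mathbb R$ take the density
$$\exp\Big(-\frac12\sum_{j<i\le\vk}t_i\|(\Pi_i-\Pi_{i-1})\psi\|_2^2-\frac{tv_j}2\bar\psi^2+\lambda v_j\bar\psi-\int_{B_j}Q(\psi)\Big).$$
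Denote its integral by $\exp(v_jW_j(t,\lambda))$, and the normalized {\it block measure} by $\nu_j(t,\lambda)$. We also write $\nu_{j,x}=\nu_j(t_{j+1},t_{j+1}x)$.

\begin{lemma}\label{Lblock}
{\rm(a)} $\nu_{j-1}(t_j,\lambda)$ is the product of $N_j$ copies of $\nu_j(t_j,\lambda)$, and $W_{j-1}(t_j,\lambda)=W_j(t_j,\lambda)$.

{\rm(b)} For $j<\vk$, the law of $x+\sum_{j<i\le\vk}\zeta_i$ on $B_j$, weighted by the exponential in (\ref{eff}), is $\nu_{j,x}$. Moreover,
$$W_j(t_{j+1},t_{j+1}x)=\tfrac12t_{j+1}x^2-U_j(x)+{\rm const}.$$
In particular, $\frac12t_{j+1}x^2-U_j(x)$ is convex.

{\rm(c)} Under (\ref{cut}), the law of $\vphi_\vk$ on $B_l$ is $\nu_l(t^*,0)$, where $t^*<t_{l+1}$ does not depend on $\vk,Q$. For $l\le j<\vk$, its law on $B_j$ is the mixture $\E\,\nu_{j,X_j}$. Here $X_l,X_{l+1},\dots$ is the Markov chain whose initial and transition densities are proportional to
\begin{equation}\label{chain}
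e^{-v_lU_l(x)-x^2/(2r_l)}\qquad\text{and}\qquad e^{-v_jU_j(x)-(x-X_{j-1})^2/(2\sigma_j)}.
\end{equation}
\end{lemma}
\begin{proof}
Part (a) follows from $\|(\Pi_j-\Pi_{j-1})\psi\|_2^2+v_{j-1}\bar\psi^2=\|\Pi_j\psi\|_2^2$ on $B_{j-1}$. For (b), the field $\sum_{j<i\le\vk}\zeta_i$ has the covariance $t_{j+1}^{-1}\Pi_j+\sum_{j<i\le\vk}t_i^{-1}(\Pi_i-\Pi_{i-1})$. Taking $j=l$ and adding an independent constant of variance $r_l$ gives the first claim of (c), with $1/t^*=1/t_{l+1}+v_lr_l$. For the second, put $X_j=\sum_{i\le j}\zeta_i(0)$ and integrate out the other cells by (\ref{eff}).
\end{proof}

\section{The renormalization}
\noindent In this section we remove the ultraviolet cutoff. Until the statements of the theorems we assume $s>1-2/k$. Constants may depend on $P$, but not on $\vk$. We write $\wick{x^d}_r=e^{-r\partial_x^2/2}x^d$, and a prime denotes $\partial_x$.

\subsection{Counterterms}
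\noindent Put $b=1-s$ if $s<1$, and $b=1/(2k)$ otherwise. Choose an irrational $\delta$ with $0<\delta<1/b-k/2$. If $s>1-1/k$, we can and do take $\delta>k/2$.

Let $u_j=v_j^{-b}$. For $u\in(u_{j-1},u_j]$, $1\le j\le\vk$, put $v(u)=v_j$, and let $r(u)$ interpolate linearly between $r_{j-1}$ and $r_j$, with $c_\vk$ in place of $r_\vk$. Write $\dot r=dr/du$. By (\ref{sigma}),
$$0\le\dot r\le C,\qquad r\le Cu,\qquad v\le Cu^{-k/2-\delta}.$$
Define $\NN Y=\partial_uY+\frac12\dot r\,(Y''-vY'^2)$. Suppose that $Y(u,x)$ is $C^2$ in $x$, continuous and piecewise $C^1$ in $u$, and bounded together with these derivatives. Then $(\partial_u+\frac12\dot r\partial_x^2)e^{-v_jY}=-v_je^{-v_jY}\NN Y$ on $(u_{j-1},u_j)$. Therefore
\begin{multline}\label{duh}
e^{-v_jY(u_{j-1},x)}=\E\,e^{-v_jY(u_j,x+\zeta_j(0))}\\
+v_j\int_{u_{j-1}}^{u_j}\E\,(e^{-v_jY}\NN Y)(u,x+\zeta_u)\,du,
\end{multline}
where $\zeta_u$ is a centered Gaussian variable of variance $r(u)-r_{j-1}$.

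We solve $\NN U=0$ perturbatively. Let $U^{(1)}=\wick{P(x)}_{r(u)}$. For $l\ge2$ expand
$$\frac12\dot rv\sum_{i=1}^{l-1}{U^{(i)}}'\,{U^{(l-i)}}'=\sum_df_{l,d}(u)\,\wick{x^d}_{r(u)}.$$
Put $e_{l,d}=(k-d)/2-(l-1)\delta$, which is nonzero, and define the polynomial
$$U^{(l)}=\sum_dc_{l,d}(u)\,\wick{x^d}_{r(u)},\qquad
c_{l,d}(u)=\begin{cases}\int_{u_0}^uf_{l,d},&e_{l,d}>0,\\[2pt]-\int_u^{u_\vk}f_{l,d},&e_{l,d}<0.\end{cases}$$
The product $\wick{x^d}_r\,\wick{x^{d'}}_r$ is a linear combination of the terms $r^i\,\wick{x^{d+d'-2i}}_r$. Induction on $l$ therefore gives $|f_{l,d}|\le Cu^{e_{l,d}-1}$ and $|c_{l,d}|\le Cu^{e_{l,d}}$. By dominated convergence, $c_{l,d}(u)$ has a limit as $\vk\to\infty$ for each fixed $u$.

Fix $l_0$ with $l_0\delta\ge k/2+3$, and put
$$\Ut=U^{(1)}+\dots+U^{(l_0)},\qquad P_\vk(x)=\Ut(u_\vk,x).$$
This is the renormalized polynomial. It differs from $\wick{P}_{c_\vk}$ only by terms with $l\ge2$ and $e_{l,d}>0$. These have degree less than $k$, and they are absent if $s>1-1/k$.

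Write $z=x/\sqrt u$ and $\langle z\rangle=1+|z|$, and let $d_0$ bound the degrees of $U^{(1)},\dots,U^{(l_0)}$. Then
\begin{gather}
|\partial_x^iU^{(l)}|\le Cu^{(k-i)/2-(l-1)\delta}\langle z\rangle^{d_0},\qquad|\NN\Ut|\le Cu^{-4}\langle z\rangle^{2d_0},\label{pert}\\
P_\vk(x)=u_\vk^{k/2}\big(a_kz^k+O(\langle z\rangle^{k-1})\big),\qquad z=x/\sqrt{u_\vk}.\label{bare}
\end{gather}
The second bound in (\ref{pert}) holds because $\NN\Ut=-\frac12\dot rv\sum{U^{(l)}}'{U^{(l')}}'$, the sum being over $l,l'\le l_0$ with $l+l'>l_0$.

\subsection{A barrier for large fields}

\begin{lemma}\label{Lbar}
There exist $j_*$ and $\ve>0$ such that for each $\vk>j_*$ there is a function $Y=Y^\vk$ on $[u_{j_*},u_\vk]\times\mathbb R$, admissible in (\ref{duh}), with the following properties:

{\rm(a)} $\NN Y\ge-Cu^{-3}$, $\ Y\ge-Cu^{k/2}$, and $Y(u_\vk,\cdot)\le P_\vk$;

{\rm(b)} $|\NN Y|+|Y-\Ut|\le Cu^{-3}$ for $|z|\le u^{\ve/2}$, and $|\NN Y|+|Y|\le Cu^C$ everywhere;

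{\rm(c)} $Y^\vk$ converges pointwise as $\vk\to\infty$.
\end{lemma}
\begin{proof}
Take $\ve$ with $4\ve d_0\le\min(\delta,1)$. In the region $|z|\le u^{2\ve}$, (\ref{pert}) gives
\begin{equation}\label{small}
\begin{gathered}
\Ut=u^{k/2}\big(a_kz^k+O(\langle z\rangle^{k-1})\big),\\
|\Ut'|\le Cu^{(k-1)/2}\langle z\rangle^{k-1},\qquad|\NN\Ut|\le Cu^{-3}.
\end{gathered}
\end{equation}
For a large integer $q$, define $\Phi\in C^2(\mathbb R)$ by $\Phi(w)=w$ for $w\le0$, $\Phi'(w)=(1-w^q)^2$ on $[0,1]$, and $\Phi'(w)=0$ for $w\ge1$. On $[0,1]$ we have
$$|\Phi''|\le Cw^{q-1},\qquad\Phi-w\Phi'=2q\int_0^wa^q(1-a^q)\,da\asymp w^{q+1}.$$
Put $K=u^{k/2+k\ve}$ and $w=\Ut/K$. Let $Y=K\Phi(w)$ for $|z|\le u^{2\ve}$, and $Y=K\Phi(1)$ elsewhere. If $j_*$ is large, then $w>1$ near $|z|=u^{2\ve}$, so the two definitions agree there. Outside the region, $\NN Y=\dot K\Phi(1)>0$. Inside it,
\begin{equation}\label{NY}
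\NN Y=\Phi'\,\NN\Ut+\dot K(\Phi-w\Phi')+\tfrac12\dot r\big(\Phi''/K+v\Phi'(1-\Phi')\big)\Ut'^2 .
\end{equation}

If $|z|\le u^{\ve/2}$, then $w\le Cu^{-k\ve/2}$. So for large $q$, both $Y-\Ut$ and all the terms of (\ref{NY}) are $O(u^{-3})$. If $u^{\ve/2}\le|z|\le u^{2\ve}$, then $w>0$ and $\Ut'^2\le Cu^{-1-\ve}K^2w^2$. For $w<1$ the term with $\Phi''$ is thus at most $Cu^{-1-\ve}Kw^{q+1}$ in absolute value. For large $u$ it is dominated by $\dot K(\Phi-w\Phi')\ge cu^{-1}Kw^{q+1}$. For $w\ge1$ it vanishes. This proves the lower bound on $\NN Y$. The other claims follow from $\Phi(w)\le w$, (\ref{bare}), (\ref{small}) and the convergence of the $c_{l,d}$.
\end{proof}

\begin{proposition}\label{Pconv}
Let $U_j^\vk$ be the effective potentials of $Q=P_\vk$. For each $j\in\mathbb Z$ they are bounded below uniformly in $\vk$, and converge pointwise to a finite function $U_j$. As $j\to+\infty$,
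\begin{equation}\label{asym}
r_j^{-k/2}\big(U_j-\wick{P}_{r_j}\big)(\sqrt{r_j}\,z)\longrightarrow0
\end{equation}
in probability, where $z$ is a standard Gaussian variable.
\end{proposition}
\begin{proof}
For a large $C_1$, the function $Y_1=Y-C_1u^{-2}$ satisfies $\NN Y_1\ge0$ and $Y_1(u_\vk,\cdot)\le P_\vk$. By (\ref{rec}), (\ref{duh}) and downward induction,
$$U_j^\vk\ge Y_1(u_j,\cdot)\ge-Cu_j^{k/2},\qquad j_*\le j\le\vk.$$
Hence all the exponentials below are at most $\exp(Cu_j^{-\delta})$.

Let ${\rm d}_j(F,F_1)$ be $v_j^{-1}$ times the $L_1$-norm of $e^{-v_jF}-e^{-v_jF_1}$ with respect to the centered Gaussian measure of variance $r(u_j)$. Put $\Delta_j={\rm d}_j(U_j^\vk,Y(u_j,\cdot))$. The set $|z|>u^{\ve/2}$ has Gaussian measure at most $Ce^{-cu^\ve}$. So Lemma~\ref{Lbar}(b) gives $\Delta_\vk\le Cu_\vk^{-2}$, and shows that the Gaussian mean of $|\NN Y|$ is $O(u^{-3})$.

Now subtract (\ref{duh}) from (\ref{rec}) and integrate in $x$. To pass from $v_j$ to $v_{j-1}=N_jv_j$, use $|a^N-a_1^N|\le N\max(a,a_1)^{N-1}|a-a_1|$. We obtain
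$$\Delta_{j-1}\le\exp(Cu_j^{-\delta})\,(\Delta_j+Cu_j^{-2}).$$
The $u_j$ grow geometrically, so $\Delta_j\le Cu_j^{-2}$. The same argument, applied to two exact solutions of (\ref{rec}), gives for $j_*\le j\le J<\min(\vk,\vk')$
$${\rm d}_j(U_j^\vk,U_j^{\vk'})\le C\,{\rm d}_J(U_J^\vk,U_J^{\vk'})\le Cu_J^{-2}+C\,{\rm d}_J\big(Y^\vk(u_J,\cdot),Y^{\vk'}(u_J,\cdot)\big).$$
Let $\vk,\vk'\to\infty$ and then $J\to\infty$. We see that $e^{-v_jU_j^\vk}$ converges boundedly in Gaussian $L_1$. For large $j$ the limit is nonzero, since $\Delta_j\le Cu_j^{-2}$ and $v_jY=O(u_j^{-\delta})$ for bounded $z$. Now (\ref{rec}) gives the lower bound and the pointwise convergence to a finite limit for all $j$.

The same two estimates persist as $\vk\to\infty$. They show that $U_j-Y(u_j,\cdot)$, and hence $U_j-\Ut(u_j,\cdot)$, tends to zero in Gaussian probability. Finally, $\Ut-U^{(1)}=O(u^{k/2-\delta}\langle z\rangle^{d_0})$ and $u_j^{k/2-\delta}=o(r_j^{k/2})$. Indeed, $u_j\asymp r_j$ if $s<1$, while $\delta>k/2$ if $s\ge1$. This proves (\ref{asym}).
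\end{proof}

\subsection{The measures}
\noindent For $a>0$ let $(aP)_\vk$ be the renormalized polynomial of $aP$, and put $(0P)_\vk=0$. Define
$$I_\vk=\int(g(x)P)_\vk(\vphi_\vk(x))\,dx.$$
Let $f\in\DD$, and choose $j$ such that $f$ and $g$ are constant on $j$-cells. Then $\EE f$ is constant on $j$-cells too. For $\vk>j$, a Gaussian shift and (\ref{eff}) give
\begin{equation}\label{lap}
\int e^{\vphi(f)-I_\vk}d\mu_0=e^{(f,\EE f)/2}\,\E\prod_O\exp\Big(-v_jU_{j,O}^\vk\Big(\EE f(O)+\sum_{i\le j}\zeta_i(O)\Big)\Big).
\end{equation}
Here $O$ runs over the finitely many $j$-cells in the support of $g$, and $U_{j,O}^\vk$ corresponds to $g(O)P$. By Proposition~\ref{Pconv} and bounded convergence, (\ref{lap}) has a finite positive limit.

The same computation and Lemma~\ref{Lblock}(b) show that the measures $\nu_{j,x}$ for $Q=P_\vk$ converge, and that the limits depend weakly continuously on $x$. Until the end of Section~4, $U_j$ and $\nu_{j,x}$ denote these limits.

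\begin{lemma}\label{Lng}
Let $k\ge4$. Suppose that, for all large $j$, the restriction of a measure to $B_j$ is a mixture of the measures $\nu_{j,x}$. Then this measure is not Gaussian.
\end{lemma}
\begin{proof}
By Lemma~\ref{Lblock}(a),(b), the means $y_1,\dots,y_N$ over the $(j+1)$-cells of $B_j$ have the law
$$F(y_1+\dots+y_N)\,\pi(dy_1)\cdots\pi(dy_N).$$
Here $F>0$ is the Laplace transform of a measure. The logarithm of the Laplace transform of $\pi$ is, up to rescaling and a constant, $\frac12t_{j+1}x^2-U_j(x)$.

Suppose this law is Gaussian. If it is degenerate, then $\pi^{\otimes N}$ is carried by a hyperplane, so $\pi$ is a point mass. Otherwise $F$ is finite and smooth, and $\pi$ has a smooth positive density. Applying $\partial_1(\partial_1-\partial_2)$ to the logarithm of the joint density shows that $\pi$ is Gaussian. In both cases $U_j$ is a polynomial of degree at most 2. Such polynomials form a closed set for convergence in probability. But by (\ref{asym}), $r_j^{-k/2}U_j(\sqrt{r_j}z)$ tends to a polynomial of degree $k$.
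\end{proof}

We can now prove the two main results of this section. In them $\al>0$ is arbitrary.

\begin{theorem}\label{Twick}
Let $J_\vk=\int g(x)\,\wick{P(\vphi_\vk(x))}_{c_\vk}dx$. If $\al>\frac n2(1-\frac1k)$, then $J_\vk$ converges in $L_2(\mu_0)$ to a limit $\wick{P(\vphi)}(g)$, and (\ref{main}) holds. If $\al\le\frac n2(1-\frac1k)$, then $\int e^{-J_\vk}d\mu_0\to\infty$, and no subtraction of constants makes the sequence $J_\vk$ tight.
\end{theorem}
\begin{proof}
The sequence $J_\vk$ is a martingale with the variance
$$\sum_{d=1}^kd!\,a_d^2\iint g(x)g(x')\,\EE_\vk(x-x')^d\,dx\,dx',$$
where $\EE_\vk=r_j$ on $B_j\setminus B_{j+1}$ for $j<\vk$, and $\EE_\vk=c_\vk$ on $B_\vk$. The variance is bounded if and only if $\sum_{j\ge0}v_jr_j^k<\infty$, that is, $s>1-1/k$.

In that case $J_\vk$ converges almost surely and in $L_2$, and $J_\vk=I_\vk$. Apply (\ref{lap}) with $f=0$ and with $\rho g$ in place of $g$. We get $\sup_\vk\int e^{-\rho J_\vk}d\mu_0<\infty$, and Fatou's lemma gives (\ref{main}).

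Otherwise the variance tends to infinity. A polynomial $F$ of degree at most $k$ in a Gaussian field satisfies $\|F\|_4\le3^{k/2}\|F\|_2$ (Ref.~\cite{Si}, Theorem I.22). By the Paley-Zygmund inequality, $|F|\ge\|F\|_2/2$ with probability at least $c(k)>0$. This excludes tightness. It also shows that the negative part of $J_\vk-\E J_\vk$ has a mean tending to infinity. Since $\E J_\vk$ is constant, $\E e^{-J_\vk}\to\infty$.
\end{proof}

\begin{theorem}\label{Tren}
Let $k\ge4$. If $\al>\frac n2(1-\frac2k)$, then the measures $e^{-I_\vk}d\mu_0/\int e^{-I_\vk}d\mu_0$ converge to a non-Gaussian measure $\mu_g$ on $\DC$. If $\al\le\frac n2(1-\frac2k)$, then there are no potentials $Q_\vk$ whose effective potentials converge pointwise to functions $U_j$ satisfying (\ref{asym}).
\end{theorem}
\begin{proof}
In the first case the Laplace transforms converge by (\ref{lap}). After a translation and a rescaling of $P$ we may assume that $g=1$ on $B_j$ for all large $j$. By Lemma~\ref{Lblock}(b), the cutoff field on $B_j$ has the law of a mixture of block measures. The mixing law is the weighted law of $\sum_{i\le j}\zeta_i(0)$, which converges in variation by bounded convergence. So Lemma~\ref{Lng} applies.

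In the second case Lemma~\ref{Lblock}(b) shows that $r_j^{-k/2}U_j(\sqrt{r_j}z)-Cz^2$ is concave for all $j\ge0$, because
$$t_{j+1}r_j^{1-k/2}\asymp v_j^{k(1-s)/2-1}$$
is bounded. By (\ref{asym}), the function $a_k\wick{z^k}_1-Cz^2$ would be concave, which is false.
\end{proof}

\section{The infinite volume limit}
\noindent In this section we let the volume grow. Assume $k\ge4$ and $\al>\frac n2(1-\frac2k)$, and let $\mu^{(l)}$ be the measure $\mu_g$ for the indicator $g$ of $B_l$. Letting $\vk\to\infty$ in Lemma~\ref{Lblock}(c), we see that its restriction to $B_j$, $j\ge l$, is $\E\,\nu_{j,X_j}$ with the chain (\ref{chain}). Only the initial law of this chain depends on $l$.

\begin{lemma}\label{Lmom}
There is $j_0\le0$ such that $\|X_j\|_2\le C(v_j^{-s}+\sqrt{\sigma_j})$ for all $l\le j\le j_0$.
\end{lemma}
\begin{proof}
The function $U_0$ is bounded below, and $U_0\le C(1+x^2)$ by Lemma~\ref{Lblock}(b). By (\ref{rec}) and Jensen's inequality, $-C\le U_j\le C(1+x^2)$ uniformly in $j\le0$. The convexity of $\frac12t_{j+1}x^2-U_j$ then gives
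\begin{equation}\label{lip}
|U_j'(x)|\le C(1+|x|),\qquad j\le0.
\end{equation}
Conditionally on $X_{j-1}=x$, integration by parts yields
$$\E(X_j-x)^2=\sigma_j-v_j\sigma_j\,\E\,(X_j-x)U_j'(X_j).$$
Here $v_j\sigma_j\asymp v_j^{-s}$ is small for $j\le j_0$. Hence
$$\|X_j\|_2\le(1+Cv_j^{-s})\|X_{j-1}\|_2+C(v_j^{-s}+\sqrt{\sigma_j}).$$
The same computation, with $x=0$ and $r_l\asymp\sigma_l$, bounds $X_l$. It remains to sum geometric series.
\end{proof}

\begin{theorem}\label{Tinf}
Every sequence $l\to-\infty$ has a subsequence along which $\mu^{(l)}$ converges. Every limit is translation invariant and non-Gaussian. If $\al\ge n/2$, then the full limit $\lim_{l\to-\infty}\mu^{(l)}$ exists.
\end{theorem}
\begin{proof}
By Lemma~\ref{Lmom}, along a subsequence each $X_j$ with $j\le j_0$ converges in law. The transition kernels and the measures $\nu_{j,x}$ are weakly continuous in $x$. So $\mu^{(l)}$ converges along this subsequence, and Lemma~\ref{Lng} applies to the limit. The limit is translation invariant because $\mu^{(l)}$ is invariant under $B_l$.

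Let $s\ge1$. Then $\|X_j\|_2\le C\sqrt{\sigma_j}$ and $v_j\sqrt{\sigma_j}\le C$. By (\ref{lip}), after decreasing $j_0$,
$$v_j|U_j(\sqrt{\sigma_j}z)-U_j(0)|\le C|z|+z^2/4,\qquad j\le j_0 .$$
Consequently, if $|X_{j-1}|\le K\sqrt{\sigma_j}$, the conditional density of $X_j/\sqrt{\sigma_j}$ is at least some $c(K)>0$ on $[0,1]$. We can thus couple two chains, started at $l,l'\le j-J$, so that they merge with probability at least $c(K)$ at each step where both satisfy this condition. Among the $J$ steps up to level $j$, the expected number of the other steps is at most $CJ/K^2$. So the two laws of $X_j$ differ in variation by at most $C/K^2+(1-c(K))^{J/2}$. Letting $J\to\infty$ and then $K\to\infty$ shows that the laws of $X_j$ form a Cauchy sequence.
\end{proof}

\section{Triviality}
\noindent In this section we prove an a priori bound valid for every potential, and deduce the absence of interacting limits for $\al\le n/4$. Constants now depend only on $h,\al,m$.

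\subsection{The variance function}
\noindent Fix $\vk$ and $Q$. For $0\le i<\vk$ and $t\in[t_i,t_{i+1}]$ put $W=W_i(t,\lambda)$ and $\ve=1/v_i$. By Lemma~\ref{Lblock}(a), the definitions of $W$ agree at the endpoints. Write $\partial=-\partial/\partial t$. Differentiation under the integral sign gives
$$\partial W=\tfrac12(W_\lambda^2+\ve W_{\lambda\lambda}).$$
Take $y=W_\lambda$ as the new variable, and regard $V=W_{\lambda\lambda}>0$ as a function of $(t,y)$. From now on $\partial$ is taken at fixed $y$. The Legendre transform $\Gamma=\lambda y-W$ satisfies $\Gamma_{yy}=1/V$ and $\partial\Gamma=-\frac12(y^2+\ve V)$. Hence
\begin{equation}\label{flow}
\partial V=\beta V^2,\qquad\beta=1-\gamma,\qquad\gamma=\tfrac12\ve G,\qquad G=-V_{yy}.
\end{equation}
In the original variable, $G=-(\log W_{\lambda\lambda})_{\lambda\lambda}/W_{\lambda\lambda}$.

\begin{lemma}\label{Lp}
On $[t_i,t_{i+1}]$ we have $G\le2v_i$, that is, $\beta\ge0$. At $t=t_{i+1}$ we have $G\le v_i$.
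\end{lemma}
\begin{proof}
Let ${\mathfrak c}_a$ be the cumulants of $\bar\psi$ under $\nu_i(t,\lambda)$. Then $G=v_i({\mathfrak c}_3^2-{\mathfrak c}_2{\mathfrak c}_4)/{\mathfrak c}_2^3$. With $Z=\bar\psi-\E\bar\psi$, the first claim is Pearson's inequality
$$0\le\E(Z^2-{\mathfrak c}_2-{\mathfrak c}_3Z/{\mathfrak c}_2)^2={\mathfrak c}_4+2{\mathfrak c}_2^2-{\mathfrak c}_3^2/{\mathfrak c}_2.$$
At $t_{i+1}$ we may use $\nu_{i+1}$ instead, which gives $G\le2v_{i+1}\le v_i$.
\end{proof}

At the points where $G>0$ put
$$D=\frac{V_y^2}{2G},\qquad H=V+D,\qquad\omega=\frac{G_y}G .$$
Thus $H$ is the height of the parabola osculating the graph of $V$. Note that $\ve V_y^2=4\gamma D\le4D$. Let $\LL=\partial-\frac12\ve V^2\partial_y^2$.

\begin{lemma}\label{Lid}
Where $G>0$, we have $D_y=-V_y-D\omega$, $\ H_y=-D\omega$, and
\begin{align*}
\LL\log G&=(2H-6D)\beta+2\ve VV_y\omega+\tfrac12\ve V^2\omega^2,\\
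\LL D&=(2VD+4D^2)\beta-\gamma V^2-S,\\
\LL H&=(H^2+3D^2)\beta-S,
\end{align*}
where $S=\ve V(V+2D)V_y\omega+\ve V^2D\omega^2$.
\end{lemma}
\begin{proof}
The first two identities are immediate. Since $\beta_y=-\gamma\omega$, differentiation of (\ref{flow}) gives
\begin{align*}
\partial V_y&=2VV_y\beta-\gamma V^2\omega,\\
\partial\log G&=(2V-4D)\beta+2\ve VV_y\omega+\tfrac12\ve V^2(\omega_y+\omega^2).
\end{align*}
Now substitute these into $\partial D=V_y\,\partial V_y/G-D\,\partial\log G$, and use $D_{yy}=G+V_y\omega+D\omega^2-D\omega_y$ and $\LL V=V^2$.
\end{proof}

\subsection{The maximum principle}
\noindent Fix a smooth convex function $R_0$ with $R_0(z)=1/2$ for $z\le1/4$ and $R_0(z)=z$ for $z\ge3/4$. Put $R=R_0(tH)/t$ and $\theta=HR_H/R\in[0,1]$. As a function of $(t,H)$, it satisfies
\begin{equation}\label{R}
\begin{gathered}
\max\big(H,\tfrac1{2t}\big)\le R\le H+\tfrac1{2t},\qquad0\le R_H\le1,\\
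|R_{HH}|\le C/R,\qquad-R_t=(1-\theta)R/t\le2R^2.
\end{gathered}
\end{equation}
The quantity $G/R^2$ will be our effective coupling.

\begin{proposition}\label{Pbubble}
For every $\al>0$, every potential $Q$ and all $0\le j<\vk$, the inequality
\begin{equation}\label{bubble}
\frac G{R^2}\le C\Big(\sum_{i=j}^{\vk-1}\frac1{v_it_{i+1}^2}\Big)^{-1}
\end{equation}
holds at $t=t_j$, at each point where $G>0$.
\end{proposition}
\begin{proof}
{\it Step 1. Behaviour at infinity.} Each block measure in question is a product of copies of the measure $\exp(-v_\vk(t_\vk x^2/2+Q(x)))\,dx$, multiplied by the exponential of a linear form plus a quadratic form. The latter lies between $0$ and $\frac12(t_\vk-t_0)\|\psi\|_2^2$. By truncation, discretization and smoothing, we approximate this one-site measure weakly by finite mixtures of Gaussians with a common small variance, keeping the integrals of $\exp(v_\vk(t_\vk-t_0/2)x^2/2)$ bounded. All $\lambda$-derivatives of $W$ then converge pointwise. Equation (\ref{flow}) and Lemmas~\ref{Lp},~\ref{Lid} hold for the approximations. So it suffices to prove (\ref{bubble}) for them.

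The law of $\bar\psi$ is now again such a mixture. On each $[t_i,t_{i+1}]$,
$$W=\tfrac12c(t)\lambda^2+\ve\log\sum_aw_a(t)e^{\lambda y_a(t)/\ve}.$$
The sum is finite, all coefficients are continuous, $c,w_a>0$, and the $y_a$ are distinct. Hence $y$ ranges over $\mathbb R$, and $G\to0$ as $|y|\to\infty$, uniformly in $t$.

Let $\Psi$ be a smooth function on $\{G>0\}$ such that $\Psi-\log G$ is bounded above. Its superlevel sets are compact, so the usual maximum principle applies: if $\LL\Psi\le0$ wherever $\Psi(t,\cdot)$ attains its maximum, then $\sup_y\Psi$ does not increase as $t$ decreases.

\smallskip
{\it Step 2. Monotonicity.} For a function $F(t,H)$ we have
\begin{equation}\label{chainrule}
\LL F=-F_t+F_H\LL H-\tfrac12\ve V^2F_{HH}H_y^2 .
\end{equation}
Let $\Theta=\log G-2\log R$. Then $\Theta_y=\omega(1+2DR_H/R)$, so $\omega=0$ at a maximum. There, by Lemma~\ref{Lid},
\begin{equation}\label{Theta}
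\begin{aligned}
\LL\Theta&=-2(1-\theta)\big(t^{-1}-\beta H\big)-6\beta D-6\beta D^2R_H/R\\
&\le-\frac{1-\theta}{2t}-6\beta D\le0 .
\end{aligned}
\end{equation}
We used that $0\le\beta\le1$, and that $\theta=1$ unless $tH<3/4$. Therefore
$$\Lambda(t)=\sup_y\max(G,0)/R^2$$
does not increase as $t$ decreases; the quotient is read as $0$ where $G\le0$. For any real $t_*$, the same proof works on $t>t_*$ if $t$ is replaced by $t-t_*$ in the definition of $R$.

\smallskip
{\it Step 3. A lower bound for $\beta$.} Fix $i$, put $T=t_{i+1}$, and let $\xi=(T-t)R$ for $t\in[t_i,T]$. We claim that
\begin{equation}\label{beta}
\beta\ge1/4\quad\text{wherever }G>0\text{ and }\xi\le1/20 .
\end{equation}
For $t=T$ this follows from Lemma~\ref{Lp}. For $t<T$ use the shifted form of Step 2 with $t_*=t-5(T-t)$. At time $T$ the shifted $\Lambda$ is at most $4v_i(T-t_*)^2$, by Lemma~\ref{Lp}. At our point $(t-t_*)H\le1/4$, so the shifted $R$ equals $1/(2(t-t_*))$. Thus $G\le(6/5)^2v_i$, which gives (\ref{beta}).

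\smallskip
{\it Step 4. Strict decrease.} Suppose that $\Lambda_*=\Lambda(t_i)>0$, and put $\gamma_*=\Lambda_*/(v_iT^2)$. By Lemma~\ref{Lp}, $\gamma_*\le8$. Choose $\xi_0\in(0,1/20]$ with $\xi_0\le(t_{a+1}-t_a)/(2t_a)$ for all $a\ge0$. Then $\xi\ge\xi_0$ at $t=t_i$. Fix a smooth nondecreasing function $\chi$ which vanishes near $0$ and equals $1$ on $[\xi_0,\infty)$. For a small constant $\eta>0$ put
$$\Psi=\Theta+KD+F,\qquad K=\eta\chi'(\xi)/R,\qquad F=\eta^2\gamma_*\chi(\xi).$$
We show that $\LL\Psi\le0$ at a maximum of $\Psi(t,\cdot)$. If $\xi\ge\xi_0$ there, this is (\ref{Theta}). So let $\xi<\xi_0$; then (\ref{beta}) holds.

For small $\eta$ we have $0\le\Psi-\Theta\le1$. Also $\Lambda(t)\ge\Lambda_*$. Hence $G\ge\Lambda_*R^2/3$ at the maximum, and
\begin{equation}\label{gamma}
\gamma\ge\gamma_*/24 .
\end{equation}
By (\ref{R}), $|\xi_t|\le3R$, $|\xi_H|\le1/R$ and $|\xi_{HH}|\le C/R^2$. Consequently
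\begin{gather*}
|K_t|+R|K|+R^2|K_H|+R^3|K_{HH}|+R^2|F_{HH}|\le C\eta,\\
|F_t|+R^2|F_H|\le C\eta^2\gamma_*\chi'(\xi)R .
\end{gather*}
Recall that $V,D\le R$. The equation
$$0=\Psi_y=\omega\big(1+2DR_H/R-KD-K_HD^2-F_HD\big)-KV_y$$
gives $|\omega|\le C\eta|V_y|/R$. Since $\ve V_y^2\le4D$, we get
$$\ve|V_y\omega|\le C\eta D/R,\qquad\ve\omega^2\le C\eta D/R^2.$$
In Lemma~\ref{Lid} we thus have $S=O(\eta DR)$, $\LL H=O(R^2)$ and $\LL D=-\gamma V^2+O(DR)$. Likewise $\ve V^2(H_y^2+|H_yD_y|)=O(\eta DR^2)$. By (\ref{chainrule}) and the computation (\ref{Theta}),
\begin{align*}
\LL\Theta&\le-(1-\theta)/(2t)-6\beta D+C\eta D,\\
\LL(KD)&=K\LL D+D\LL K-\ve V^2K_HH_yD_y\le-K\gamma V^2+C\eta D,\\
\LL F&\le C\eta^2\gamma_*\chi'(\xi)R+C\eta D .
\end{align*}
Add these, and use (\ref{beta}) and (\ref{gamma}). For small $\eta$,
$$\LL\Psi\le-\frac{1-\theta}{2t}-D-\frac{\eta\gamma_*\chi'(\xi)V^2}{24R}+C\eta^2\gamma_*\chi'(\xi)R .$$
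If $tH\le1/4$, the first term equals $-R$. Otherwise $R\le3H$, so $D\ge R/6$ or $V\ge R/6$. In each case one of the negative terms dominates the last term, provided $\eta$ is small. This choice of $\eta\le1/3$ does not depend on $i$, $\vk$ or the one-site measure.

We have $\Psi=\Theta$ at $t=T$, and $\Psi=\Theta+\eta^2\gamma_*$ at $t=t_i$. The maximum principle gives $\Lambda(T)\ge\Lambda_*e^{\eta^2\gamma_*}$, whence
$$\frac1{\Lambda(t_i)}-\frac1{\Lambda(t_{i+1})}\ge\frac{\eta^2\gamma_*}{2\Lambda_*}=\frac{\eta^2}{2v_it_{i+1}^2}.$$
If $\Lambda(t_j)>0$, this holds for all $j\le i<\vk$, and summation proves (\ref{bubble}).
\end{proof}

The sum in (\ref{bubble}) is comparable with the bubble integral of $(|h|_p^\al+m^2)^{-2}$ over $\{\rho_j<|h|_p\le\rho_\vk\}$. Its terms are of the order $v_i^{2s-1}$. So it diverges as $\vk\to\infty$ exactly when $\al\le n/4$. For $\al=n/4$ the coupling is at most $C/(\vk-j)$, which is the rate known for weakly coupled models \cite{GK}. Note that Step 1 also admits compactly supported one-site measures, such as Ising spins.

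\subsection{Gaussian limits}

\begin{lemma}\label{Lg}
Let $\al\le n/4$, $i\ge\max(j,0)$ and $0<t<t_{i+1}$. Suppose that along a sequence $\vk\to\infty$, with arbitrary $Q_\vk$ and $\lambda_\vk$, the law of $\Pi_i\psi$ under $\nu_j(t,\lambda_\vk)$ converges to $\pi$. Then $W_\lambda(t_{i+1},\lambda_\vk)$ converges, and $W_{\lambda\lambda}(t_{i+1},\lambda_\vk+\cdot)$ converges locally uniformly to a constant $V_\infty\ge0$.

Moreover, $\pi$ is Gaussian. Under $\pi$ the field $\psi-\bar\psi$ is centered and independent of $\bar\psi$, and has the covariance
$$\sum_{j<a\le i}(\rho_a^\al+M)^{-1}(\Pi_a-\Pi_{a-1}),\qquad M=V_\infty^{-1}-\rho_{i+1}^\al\in(-\infty,\infty].$$
\end{lemma}
\begin{proof}
On functions on $B_j$ that are constant on $i$-cells, the form
$$q(\psi)=\frac12\sum_{j<a\le i}(t_{i+1}-t_a)\|(\Pi_a-\Pi_{a-1})\psi\|_2^2+\frac12(t_{i+1}-t)v_j\bar\psi^2$$
is positive definite. Multiply the law of $\Pi_i\psi$ by $e^{-q}$ and normalize. The result is the product, over the $i$-cells, of the laws of the mean under $\nu_i(t_{i+1},\lambda_\vk)$. These products converge to ${\rm const}\cdot e^{-q}\pi$. Because of the factor $e^{-q}$, their Laplace transforms converge locally uniformly in the complex domain. So $W(t_{i+1},\lambda_\vk+\cdot)-W(t_{i+1},\lambda_\vk)$ converges with all derivatives to a convex function $w$, and $w(\lambda)=O(1+\lambda^2)$.

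If the limiting one-cell law is a point mass, then $w''=0$. Otherwise $w''>0$ everywhere. If $(\log w'')''$ were negative at some point, $G/R^2$ would have a positive limit there, contrary to (\ref{bubble}). So $\log w''$ is convex. If it were not constant, $w''$ would grow exponentially in one direction, which is impossible. Thus $w''=V_\infty$ is constant. Hence ${\rm const}\cdot e^{-q}\pi$ is a product of identical Gaussian laws of variance $V_\infty/v_i$. Multiplication by $e^q$ gives the stated form of $\pi$.
\end{proof}

\begin{theorem}\label{Ttriv}
Let $\al\le n/4$, and let $Q_\vk$ be arbitrary continuous functions bounded below. Suppose that the measures $\mu_{\vk,l_\vk,Q_\vk}$ of (\ref{cut}) converge to $\mu$ along a sequence $\vk\to\infty$.

{\rm(a)} If $l_\vk=l$ is fixed, then $\mu$ is Gaussian, possibly degenerate.

{\rm(b)} If $l_\vk\to-\infty$, then $\mu$ is the law of the sum of a centered Gaussian field with the covariance $(A+M)^{-1}$, $0\le M\le\infty$, and an independent random constant.
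\end{theorem}
\begin{proof}
(a) By Lemmas~\ref{Lblock}(c) and~\ref{Lg}, the restriction of $\mu$ to $B_l$ is Gaussian. Let $f\in\DD$ vanish on $B_l$. Then $\EE f$ and $\EE1_{B_l}$ are constant on $B_l$. So for a suitable number $a$, the Gaussian variable $\vphi(f)-a\vphi(1_{B_l})$ is independent of the field in $B_l$ under $\mu_0$. It keeps its law and this independence under (\ref{cut}), and hence under $\mu$. Thus $\mu$ is Gaussian.

(b) Fix $j<i$ with $i\ge0$. Let $\pi_{\vk,x}$ be the law of $\Pi_i\psi$ under the measure $\nu_{j,x}$ for $Q_\vk$. Lemma~\ref{Lg} applies to every convergent sequence $\pi_{\vk,x_\vk}$.

After passing to a subsequence of the $\vk$, all such sequences have the same $V_\infty$. This is clear if $V_\infty$ is always zero. Otherwise take one sequence with $V_\infty>0$ and keep only its indices $\vk$. Then $W_\lambda(t_{i+1},\lambda_\vk+\cdot)$ tends to an affine function of positive slope. So $V(t_{i+1},y)\to V_\infty$ locally uniformly in $y$. For any other convergent sequence the values $y=W_\lambda$ are bounded, and therefore it has the same $V_\infty$.

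By Lemma~\ref{Lblock}(c), the mixtures $\E\,\pi_{\vk,X_j}$ converge. Given $\eta>0$, choose compact sets $K_a$, $a\ge1$, whose complements have mass at most $\eta4^{-a}$ under all these mixtures. With probability at least $1-\eta$, the point $x=X_j$ satisfies $\pi_{\vk,x}(K_a)\ge1-2^{-a}$ for all $a$. The measures $\pi_{\vk,x}$ with this property form a tight family. All its limit points as $\vk\to\infty$ are described by Lemma~\ref{Lg}, with the same $M$.

Now let $\eta\to0$. We find that, under $\mu$, the field $\Pi_i\vphi-y_j$ on $B_j$ is Gaussian with the covariance of Lemma~\ref{Lg} and is independent of $y_j$, the mean of $\vphi$ over $B_j$. By consistency, $M$ does not depend on $i,j$. Since $\rho_a^\al+M>0$ for all $a\in\mathbb Z$, we have $M\ge0$.

The variance of $y_j-y_{j-1}$ is at most $(v_j\rho_j^\al)^{-1}\asymp v_j^{s-1}$. So $y_j$ converges almost surely, as $j\to-\infty$, to a variable $y_{-\infty}$. This variable is independent of the family of all $\vphi(f)$ with $\int f=0$. Finally, $\vphi-y_{-\infty}=\lim(\vphi-y_j)$ is a function of that family, and is centered Gaussian with the covariance $(A+M)^{-1}$.
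\end{proof}

Theorem~\ref{Tren} with $P(X)=X^4$ and Theorem~\ref{Ttriv}(a) together show that, in a fixed volume, the measures (\ref{cut}) have a non-Gaussian limit for some choice of potentials if and only if $\al>n/4$.

\end{document}
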